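\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathrm M}
\newcommand{\N}{\mathrm N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

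\title{Numerical equivalence of Coxeter matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eur, Huh, and Larson proved that valuative, homological, and numerical equivalence agree for matroids. We extend their theorem to Coxeter matroids of every type for every finite reflection group, with an intersection pairing that is perfect over the integers. In minuscule types, which include delta-matroids, the pairing records whether two polytopes meet. For flag matroids of arbitrary ranks, we show that this polytope test is also a perfect pairing when the constituents are given rapidly decreasing weights. With equal weights it is degenerate, unless there is a single rank or there are just two consecutive ranks.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a finite Coxeter system acting on a Euclidean space $V$, with a basis of simple roots $\alpha_s$ and dual basis $\omega_s$. For $R\subseteq S$, a \emph{weight of type $R$} is a positive linear combination $\lambda$ of $\{\omega_s\mid s\in R\}$. We give the orbit $O=W\lambda$ the Bruhat order, with $\lambda$ as the greatest element. As a poset with a $W$-action, $O$ depends only on $R$. A \emph{Coxeter matroid of type $R$} is a subset $\M\subseteq O$, whose elements are called \emph{bases}, such that $w^{-1}\M$ has a greatest element for every $w\in W$. By a theorem of Gelfand and Serganova \cite[Theorem 6.3.1]{BGW}, it is equivalent to require that
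\[
P_\lambda(\M)=\conv(\M)\subseteq V
\]
is a nonempty polytope whose edges are parallel to roots. For the symmetric group one obtains matroids when $|R|=1$ and flag matroids in general. Types $B$ and $D$ give symplectic and orthogonal matroids, and among them delta-matroids and even delta-matroids. Our general reference is \cite{BGW}.

Let $\Mat_R(W)$ be the free abelian group on the Coxeter matroids of type $R$. For ordinary matroids, Eur, Huh, and Larson defined three equivalence relations on this group and proved that they agree \cite[Theorem 1.4]{EHL}. Their proof rests on the stellahedral toric variety and on the tiling of $\RR^n$ by unit cubes. We formulate and compare the three relations for all $W$ and $R$. Throughout, $\eta=\sum_i c_i\M_i$ denotes an element of $\Mat_R(W)$.

\begin{definition}
We call $\eta$ \emph{valuatively trivial} when $\sum_i c_i\one_{P_\lambda(\M_i)}=0$ as a function on $V$. The \emph{valuative group} $\Val_R(W)$ is the quotient of $\Mat_R(W)$ by these elements.
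\end{definition}

The second relation uses the \emph{Coxeter complex} $X$. It has a facet $\{w\omega_s\mid s\in S\}$, called a \emph{chamber}, for each $w\in W$, and the vertex $w\omega_s$ has \emph{color} $s$. Let $O_s$ be the poset of $W_{S\setminus s}$-orbits in $O$, and let $x_s\in O_s$ be the orbit of $x$. Let $\Delta_R$ be the simplicial complex with facets
\[
\delta(w,x)=\{(w\omega_s,x_s)\mid s\in S\}\qquad\text{for $w\in W$ and $x\in O$},
\]
oriented by a fixed ordering of $S$. This is a colored version of the Segre product of \cite{BW}. We will see that each Coxeter matroid defines a cycle
\[
\Gamma_\M=\sum_{w\in W}(-1)^{\ell(w)}\,\delta(w,\max w^{-1}\M)\ \in\ \widetilde H_{|S|-1}(\Delta_R,\ZZ).
\]

\begin{definition}
We call $\eta$ \emph{homologically trivial} when $\sum_i c_i\Gamma_{\M_i}=0$.
\end{definition}

The third relation needs a pairing. After one of its arguments is dualized, the pairing of \cite{EHL} records whether two rank $r$ matroids $\M$ and $\N$ on $E=\{1,\dots,n\}$ have a common basis. By Edmonds' theorem \cite{Edm}, they do unless some subset $A\subseteq E$ satisfies
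\begin{equation}\label{eq:edmonds}
r-\rk_\M(E\setminus A)>\rk_\N(A).
\end{equation}
These obstructions make sense in any type. For a vertex $v=w\omega_s$ of $X$, let $\M^-(v)$ and $\M^+(v)$ be the least and the greatest element of the image of $w^{-1}\M$ in $O_s$. The \emph{obstruction complex} $\operatorname{Obs}(\M,\N)$ is the subcomplex of $X$ induced on the vertices with $\M^-(v)\not\le\N^+(v)$. For matroids, these vertices are the subsets satisfying \eqref{eq:edmonds}. We define the \emph{intersection pairing} on $\Mat_R(W)$ by
\[
\deg(\M,\N)=1-\chi\big(\operatorname{Obs}(\M,\N)\big).
\]

\begin{definition}
We call $\eta$ \emph{numerically trivial} when $\deg(\eta,\N)=0$ for every Coxeter matroid $\N$ of type $R$.
\end{definition}

Our main theorem places no condition on $W$, $R$, or $\lambda$.

\begin{theorem}\label{thm:main}
For $\eta\in\Mat_R(W)$, each of the following statements implies the others.
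\begin{enumerate}[label=(\arabic*)]
\item $\eta$ is valuatively trivial.
\item $\eta$ is homologically trivial.
\item $\eta$ is numerically trivial.
\end{enumerate}
\end{theorem}

We deduce it from an integral statement. A \emph{Schubert matroid} is a $W$-translate of a lower interval $\Omega_u=\{x\in O\mid x\le u\}$. A pairing on a free abelian group of finite rank is \emph{perfect} if its Gram determinant is $\pm1$, and \emph{degenerate} if the determinant is $0$.

\begin{theorem}\label{thm:perfect}
The map $\M\mapsto\Gamma_\M$ identifies $\Val_R(W)$ with $\widetilde H_{|S|-1}(\Delta_R,\ZZ)$, and $\deg$ descends to a perfect symmetric pairing on this group. It is the only pairing on $\Val_R(W)$ such that, for every Coxeter matroid $\M$ and every Schubert matroid $\Omega$,
\[
\deg(\M,\Omega)=\begin{cases}1&\text{if $\M$ and $\Omega$ have a common basis},\\0&\text{otherwise}.\end{cases}
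\]
\end{theorem}

The identification with homology is the elementary part, and the new content lies in the pairing. Both use the fact that Schubert matroids form a basis of the valuative group. This is due to Derksen and Fink for matroids \cite{DF}; see \cite{EFLS} for delta-matroids and \cite{ESS} for Coxeter matroids up to the action of $W$.

Two matroids of the same rank have a common basis exactly when their base polytopes meet \cite{Edm}. The pairing of \cite{EHL} therefore has a second natural extension, the \emph{polytope pairing}
\[
\deg_\lambda(\M,\N)=\begin{cases}1&\text{if $P_\lambda(\M)\cap P_\lambda(\N)\ne\emptyset$},\\0&\text{otherwise},\end{cases}
\]
which also descends to $\Val_R(W)$. Call $R$ a \emph{chain type} if every $O_s$ is totally ordered.

\begin{theorem}\label{thm:chain}
One has $\deg=\deg_\lambda$ if and only if $R$ is a chain type. All minuscule types are chain types. In particular, the polytope pairing is perfect for matroids, delta-matroids, even delta-matroids, and the minuscule Coxeter matroids of types $E_6$ and $E_7$.
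\end{theorem}

Thus our numerical equivalence specializes to that of \cite{EHL}. Outside chain types, $\deg$ can be negative (Example~\ref{eg:negative}), and one may ask whether the polytope pairing is nevertheless perfect. We answer this for flag matroids. A flag matroid on $E$ of ranks $0<r_1<\dots<r_k<n$ is a sequence $\M=(\M_1,\dots,\M_k)$ of matroids of these ranks, each a quotient of the next. For $\lambda=\sum_jc_j\omega_{r_j}$, its polytope is the Minkowski sum $\sum_jc_jP(\M_j)$ of base polytopes, up to a fixed translation.

\begin{theorem}\label{thm:flag}
For flag matroids of any ranks $r_1<\dots<r_k$, the polytope pairing is perfect whenever $c_j>n(c_{j+1}+\dots+c_k)$ for all $j$. For such weights, $\eta$ is valuatively trivial if and only if $\deg_\lambda(\eta,\N)=0$ for all flag matroids $\N$ of the same ranks.
\end{theorem}

For these weights, the pairing is a lexicographic form of Edmonds' condition: $\deg_\lambda(\M,\N)=1$ exactly when, for every $A\subseteq E$, the sequence
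\[
\big(\rk_{\N_j}(A)+\rk_{\M_j}(E\setminus A)-r_j\big)_{j=1}^k
\]
is lexicographically nonnegative. Eur and Larson proved that valuative equivalence of polymatroids is detected by their augmented Bergman classes \cite[Theorem 1.6]{EL}. For integer weights, the conditions in Theorem~\ref{thm:flag} are therefore also equivalent to the vanishing of the augmented Bergman class of $\eta$, where $\M$ is viewed as the polymatroid $\sum_jc_j\rk_{\M_j}$. The case $k=1$ and $c_1=1$ of this three-way equivalence is \cite[Theorem 1.4]{EHL}.

Our last result shows that some hypothesis on the weights is necessary in Theorem~\ref{thm:flag}, and that Theorem~\ref{thm:main} cannot be stated with the polytope pairing, however the weights are chosen. We number simple reflections as in Bourbaki.

\begin{theorem}\label{thm:sharp}\
\begin{enumerate}[label=(\arabic*)]
\item For flag matroids with $c_1=\dots=c_k=1$, the polytope pairing is perfect if $k=1$, or if $k=2$ and $r_2=r_1+1$. In all other cases it is degenerate.
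\item For $W$ of type $B_n$ or $D_n$ and $R=\{s_k\}$, the polytope pairing is perfect if and only if $k\in\{1,n-1,n\}$.
\item For $W$ of type $D_4$ and $R=\{s_1,s_2\}$, the polytope pairing is degenerate for every weight.
\end{enumerate}
\end{theorem}

We prove Theorems~\ref{thm:main}, \ref{thm:perfect}, and \ref{thm:chain} in Section~\ref{sec:pairing}, Theorem~\ref{thm:flag} in Section~\ref{sec:flag}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. We do not determine all weights with a perfect polytope pairing, and we do not construct a projective variety that replaces the stellahedral variety in general type.

\subsection*{Notation}
For a statement $\mathsf P$, we write $[\mathsf P]$ for $1$ if $\mathsf P$ holds and $0$ if not. Faces of $X$ include the empty face, and $\col\sigma\subseteq S$ is the set of colors of a face $\sigma$. We identify chambers with elements of $W$, so that the chambers containing $\sigma$ form a coset $wW_{S\setminus\col\sigma}$. We also write $\chi$ for the linear functional on the span of indicator functions of polytopes that takes the value $1$ on each nonempty polytope \cite[\S I.7]{Bar}.

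\section{Coxeter preliminaries}

\subsection{The Bruhat order}
The order on $O$ is generated by the relations $tx<x$, where $t$ is the reflection in a positive root $\beta$ with $\langle x,\beta\rangle>0$. We use the following standard facts from \cite[Chapter 2]{BB}.
\begin{enumerate}[label=(B\arabic*)]
\item The longest element $w_0$ reverses the order on $O$. The maps $\pi_s(x)=\max(x,sx)$ preserve it.
\item For $J\subseteq S$, the orbit $W_Jx$ has a greatest element $\pi_J(x)$, which is its only element pairing nonnegatively with $\alpha_s$ for all $s\in J$. The map $\pi_J$ preserves the order. The order on $O_s$ is defined by comparing the elements $\pi_{S\setminus s}(x)$.
\item (Deodhar's criterion \cite[Theorem 2.6.1]{BB}.) One has $\pi_J(x)\le\pi_J(y)$ if and only if $x_s\le y_s$ for all $s\notin J$.
\end{enumerate}
The \emph{height} $h_s(x)=\langle x,\omega_s\rangle$ depends only on $x_s$. Moving up in $O$ adds positive multiples of positive roots, and the reflection in a root orthogonal to $\omega_s$ lies in $W_{S\setminus s}$. Hence $h_s$ is strictly increasing on $O_s$. In particular, if $\xi$ is a nonnegative combination of the $\omega_s$, then $\langle\,\cdot\,,w\xi\rangle$ attains its maximum on $\M$ at $w\max w^{-1}\M$ and its minimum at $w\min w^{-1}\M$.

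\subsection{Separation}
The next lemma is familiar from the cohomology of line bundles on toric varieties \cite[\S3.5]{Ful}.

\begin{lemma}\label{lem:sep}
Let $\rho\colon V\to\RR$ be convex, and linear on the cone over each chamber. Then
\[
\sum_{\sigma\in X}(-1)^{|\sigma|}\,[\rho(v)<0\text{ for all }v\in\sigma]=[\rho\ge0\text{ on }V].
\]
\end{lemma}

\begin{proof}
If $\rho\ge0$, only the empty face contributes. Otherwise $U=\{\rho<0\}$ is nonempty and convex. Write a point of $U$ as a nonnegative combination of the vertices of a chamber. Shrink to zero the coefficients of the vertices with $\rho(v)\ge0$, and then rescale the others to have sum $1$. This deformation retracts $U$ onto the subcomplex induced on the vertices with $\rho(v)<0$. That subcomplex is therefore contractible, and the sum vanishes.
\end{proof}

\subsection{Schubert matroids}
For $u\in O$, set $J(u)=\{s\mid\langle u,\alpha_s\rangle\ge0\}$. We reprove the known properties of $\Omega_u$ that we need; compare \cite{CDM,ESS}.

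\begin{lemma}\label{lem:schubert}
The set $\Omega_u$ is a $W_{J(u)}$-invariant Coxeter matroid. The element $y=\max w^{-1}\Omega_u$ has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $y\ge u$, with equality if and only if $w\in W_{J(u)}$.
\item $\langle y,\alpha_s\rangle\ge0$ for every right descent $s$ of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a reduced word $w=s_1\cdots s_k$, and set $y_0=u$ and $y_j=\pi_{s_j}(y_{j-1})$. By (B1), we have $w^{-1}x\le y_k$ for all $x\le u$. Now set $x_j=s_1\cdots s_jy_j$. If $y_j=s_jy_{j-1}$, then $x_j=x_{j-1}$. Otherwise $y_j=y_{j-1}$ and $\langle y_{j-1},\alpha_{s_j}\rangle>0$. In that case $x_j$ is the reflection of $x_{j-1}$ in the positive root $s_1\cdots s_{j-1}\alpha_{s_j}$, which pairs positively with $x_{j-1}$, so $x_j<x_{j-1}$. Hence $wy_k=x_k\le u$, and $y_k$ is the greatest element of $w^{-1}\Omega_u$.

We have $y_k\ge u$, with equality exactly when all $s_j$ lie in $J(u)$. This gives (1) and the invariance. For (2), choose a reduced word ending in $s$.
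\end{proof}

\section{Valuative group and homology}

Let $\cZ$ be the group of functions $f\colon W\times O\to\ZZ$ such that
\begin{equation}\label{eq:cycle}
f(w,x)+f(w,sx)=f(ws,x)+f(ws,sx)\qquad\text{for all $w\in W$, $x\in O$, $s\in S$}.
\end{equation}
By (B3), the facets $\delta(w,x)$ are distinct, and those containing the ridge of $\delta(w,x)$ that omits the color $s$ are indexed by $\{w,ws\}\times\{x,sx\}$. So \eqref{eq:cycle} says that $\sum(-1)^{\ell(w)}f(w,x)\,\delta(w,x)$ is a cycle, and
\[
\cZ\simeq\widetilde H_{|S|-1}(\Delta_R,\ZZ).
\]
For a function $\varphi$ on $O$, we write $f(w,\varphi)=\sum_xf(w,x)\varphi(x)$. If $\varphi$ is invariant under $W_{S\setminus\col\sigma}$, then \eqref{eq:cycle} shows that $f(w,\varphi)$ is the same for all chambers $w$ containing $\sigma$.

For a Coxeter matroid $\M$, set $\gamma_\M(w,x)=[x=\max w^{-1}\M]$. The sets $w^{-1}\M$ and $sw^{-1}\M$ have the same image under $\pi_s$, and hence so do their greatest elements. Therefore $\gamma_\M\in\cZ$, and the corresponding cycle is $\Gamma_\M$.

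The following basis extends the ones recalled after Theorem~\ref{thm:perfect}. For $R=S$, the triangularity argument is essentially the one that Hivert and Thi\'ery use for the Hecke group algebra \cite{HT}.

\begin{lemma}\label{lem:basis}
The elements $\gamma_{w\Omega_u}$, for $u\in O$ and $w\in W/W_{J(u)}$, form a basis of $\cZ$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:schubert}, the function $\gamma_{w\Omega_u}(\cdot,x)$ vanishes unless $x\ge u$, and for $x=u$ it is the indicator function of the coset $wW_{J(u)}$. This gives linear independence.

Fix a linear extension of the order on $O$. Given a nonzero $f\in\cZ$, let $u$ be the first element with $f(\cdot,u)\ne0$. For $s\in J(u)$ we have $su\le u$, so \eqref{eq:cycle} gives $f(w,u)=f(ws,u)$. Subtracting $\sum_{w\in W/W_{J(u)}}f(w,u)\gamma_{w\Omega_u}$ from $f$ thus leaves a function supported on elements of $O$ later than $u$. We conclude by induction.
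\end{proof}

\begin{proposition}\label{prop:valhom}
For every weight $\lambda$ of type $R$, the map $\M\mapsto\gamma_\M$ induces an isomorphism $\Val_R(W)\simeq\cZ$.
\end{proposition}

\begin{proof}
The map $\Mat_R(W)\to\cZ$ is surjective by Lemma~\ref{lem:basis}, so it remains to identify its kernel. Choose a chamber $w_\sigma$ containing each face $\sigma$. For $p\in V$, Lemma~\ref{lem:sep} applied to $\rho(\xi)=\max_{x\in\M}\langle x-p,\xi\rangle$ gives
\[
\one_{P_\lambda(\M)}(p)=\sum_{\sigma\in X}(-1)^{|\sigma|}\sum_{x\in O}\gamma_\M(w_\sigma,x)\prod_{s\in\col\sigma}[h_s(x)<\langle p,w_\sigma\omega_s\rangle].
\]
The right side is linear in $\gamma_\M$, so elements of the kernel are valuatively trivial.

Conversely, suppose that $\sum_ic_i\one_{P_\lambda(\M_i)}=0$. Given $w$, choose $\xi$ in the cone over the chamber $w$ such that $\langle\,\cdot\,,\xi\rangle$ is injective on $O$. Multiply the relation by the indicator function of the half-space $\langle\,\cdot\,,\xi\rangle\ge a$, and apply $\chi$. We obtain
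\[
\sum_ic_i\,[\langle w\max w^{-1}\M_i,\xi\rangle\ge a]=0\qquad\text{for all $a\in\RR$}.
\]
Hence $\sum_ic_i\gamma_{\M_i}(w,x)=0$ for all $x$.
\end{proof}

\section{The intersection pairing}\label{sec:pairing}

\subsection{Two bilinear forms}
For $x,y\in O$, set
\[
D(x,y)=\{s\mid x_s\not\le y_s\}\qquad\text{and}\qquad D_\lambda(x,y)=\{s\mid h_s(x)>h_s(y)\}.
\]
Define a bilinear form on $\cZ$ by
\[
B(f,g)=\sum_{\sigma\in X}(-1)^{|\sigma|}\sum_{x,y\in O}f(w_\sigma,x)\,g(w_\sigma,y)\,[\col\sigma\subseteq D(x,y)],
\]
where $w_\sigma$ is any chamber containing $\sigma$. Define $B_\lambda$ in the same way using $D_\lambda$. The choice of $w_\sigma$ does not matter, because the bracket is $W_{S\setminus\col\sigma}$-invariant in each of $x$ and $y$.

Since conjugation by $w_0$ permutes $S$, the formula $f^*(w,x)=f(ww_0,w_0x)$ defines an involution of $\cZ$. By (B1), we have $\gamma_\M^*(w,x)=[x=\min w^{-1}\M]$. It follows that
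\begin{equation}\label{eq:forms}
\deg(\M,\N)=B(\gamma_\M^*,\gamma_\N)\qquad\text{and}\qquad\deg_\lambda(\M,\N)=B_\lambda(\gamma_\M^*,\gamma_\N).
\end{equation}
The first identity restates the definition of $\deg$. The second is Lemma~\ref{lem:sep} for the function $\rho(\xi)=\max_{y\in\N}\langle y,\xi\rangle-\min_{x\in\M}\langle x,\xi\rangle$, which is nonnegative exactly when the two polytopes meet. By Proposition~\ref{prop:valhom}, both pairings descend to $\Val_R(W)$, and they have the same determinants as $B$ and $B_\lambda$ up to sign.

\subsection{Pairing with Schubert matroids and the proof of Theorem~\ref{thm:main}}

\begin{proposition}\label{prop:key}
For every Coxeter matroid $\M$ and every Schubert matroid $\Omega$,
\[
B(\gamma_\M,\gamma_\Omega)=[\M\subseteq\Omega]\qquad\text{and}\qquad B(\gamma_\M^*,\gamma_\Omega)=[\M\cap\Omega\ne\emptyset].
\]
\end{proposition}

\begin{proof}
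Translating by $W$, we may assume that $\Omega=\Omega_u$. It suffices to show that $B(f,\gamma_{\Omega_u})=\sum_{x\le u}f(e,x)$ for all $f\in\cZ$, where $e$ is the identity of $W$.

Take $w_\sigma$ to be the shortest chamber containing $\sigma$. Fix $w$, let $J$ be its set of right descents, and let $y=\max w^{-1}\Omega_u$. The faces with $w_\sigma=w$ are the faces of the chamber $w$ whose color set contains $J$. Their total contribution to $B(f,\gamma_{\Omega_u})$ is
\[
\sum_xf(w,x)\sum_{J\subseteq L\subseteq D(x,y)}(-1)^{|L|}=(-1)^{|J|}\sum_xf(w,x)\,[D(x,y)=J].
\]
If $D(x,y)=J$, then (B3) and Lemma~\ref{lem:schubert}(2) give $x\le\pi_J(x)\le\pi_J(y)=y$. This forces $D(x,y)=\emptyset$, so $J=\emptyset$ and $w=e$. For $w=e$ we have $y=u$, and $D(x,u)=\emptyset$ is equivalent to $x\le u$ by (B3).
\end{proof}

\begin{remark}
The closest precedent for Proposition~\ref{prop:key} is the work of Sanchez \cite{San}, who proved that the polytopes of loopless Schubert matroids and Schubert delta-matroids give strongly exceptional collections of line bundles. In those two cases, the first formula is a numerical counterpart of his result.
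\end{remark}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:perfect}]
Proposition~\ref{prop:valhom} identifies the valuative group with homology. By Proposition~\ref{prop:key}, the Gram matrix of $B$ in the basis of Lemma~\ref{lem:basis} has entries $[\Omega\subseteq\Omega']$. It is unitriangular when the Schubert matroids are ordered by cardinality, so $\deg$ is perfect. The formula for $\deg(\M,\Omega)$ follows from \eqref{eq:forms} and Proposition~\ref{prop:key}. It determines the pairing on a basis, where it is symmetric. This proves Theorem~\ref{thm:perfect}. Since a perfect pairing has zero kernel, Theorem~\ref{thm:main} follows.
\end{proof}

\begin{example}\label{eg:negative}
Let $O$ be the set of permutations of the word $3210$. For $\M=\{3021,0321\}$ and $\N=\{2130,2103\}$, the obstruction complex consists of the two isolated vertices $\{1,2\}$ and $\{3,4\}$. Thus $\deg(\M,\N)=-1$.
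\end{example}

\subsection{Chain types}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
If every $O_s$ is a chain, then $D=D_\lambda$ because $h_s$ is strictly increasing. Hence $\deg=\deg_\lambda$ by \eqref{eq:forms}.

Suppose instead that $a,b\in O_s$ are incomparable, with $h_s(a)\le h_s(b)$. The Schubert matroids $\M=\{x\mid x\ge\min a\}$ and $\N=\{x\mid x\le\max b\}$ are disjoint, so $\deg(\M,\N)=0$. Their polytopes are $W_{S\setminus s}$-invariant, so each contains its orthogonal projection to the fixed line $\RR\omega_s$. In terms of $h_s$, these projections are the intervals from $h_s(a)$ to $\max_Oh_s$ and from $\min_Oh_s$ to $h_s(b)$. They overlap, so $\deg_\lambda(\M,\N)=1$.

Finally, let $\lambda$ be a minuscule weight of a crystallographic root system. Each coset of a root lattice in its weight lattice contains just one dominant weight that pairs to at most $1$ with every coroot \cite[\S13, Exercise 13]{Hum}. Applied to the root system of $S\setminus s$, this shows that distinct elements of $O_s$ have distinct heights. The heights differ by integers. If $x\ne\lambda$ is the greatest element of its $W_{S\setminus s}$-orbit, then $\langle x,\alpha_s\rangle<0$, so $sx=x+\alpha_s$ lies above $x$ and has height $h_s(x)+1$. Hence $O_s$ is a chain.
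\end{proof}

\begin{example}\label{eg:chain}
Two further chain types are $R=\{s_r,s_{r+1}\}$ in type $A$ and $R=\{s_{n-1}\}$ in type $B_n$. In both, we may take the elements of $O$ to be vectors with one entry $0$ and all other entries $\pm1$. The orbit $x_{s_i}$ is determined by the multiset of the first $i$ entries of $x$, and hence by their sum. Orbits with consecutive sums are joined by a reflection, so they are comparable.
\end{example}

\section{Flag matroids}\label{sec:flag}

Outside chain types, Proposition~\ref{prop:key} fails for $B_\lambda$. We replace the Schubert matroids by elements of $\cZ$ supported on the star of a single face of $X$.

\subsection{A criterion for perfection}
For $u\in O$ and $L\subseteq S$, set
\[
\Des(u)=\{s\mid\langle u,\alpha_s\rangle>0\}\qquad\text{and}\qquad\varphi_{u,L}(z)=\prod_{s\in L}[h_s(z)<h_s(u)]\quad\text{for $z\in O$}.
\]
Given a total order $\prec$ on $O$, let $\cF_{\prec u}\subseteq\ZZ^O$ be the span of all $\varphi_{u',L}$ with $u'\prec u$. We call $\prec$ \emph{admissible} if
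\begin{enumerate}[label=(\alph*)]
\item $su\prec u$ for all $s\in\Des(u)$,
\item $\varphi_{u,L}\in\cF_{\prec u}$ for all $L\ne\Des(u)$, and
\item the functions $\varphi_{u,L}$ span $\ZZ^O$.
\end{enumerate}
If $s\in\Des(u)\setminus L$, then $\varphi_{u,L}=\varphi_{su,L}$. So, given (a), condition (b) holds automatically unless $L\supsetneq\Des(u)$.

\begin{proposition}\label{prop:criterion}
If $O$ has an admissible order, then $\deg_\lambda$ is perfect.
\end{proposition}

\begin{proof}
Call a functional on $\cZ$ \emph{representable} if it equals $B_\lambda(f,\cdot)$ for some $f\in\cZ$. It suffices to show that all integer-valued functionals are representable. Since $\cZ$ is cut out of $\ZZ^{W\times O}$ by linear equations, it is a direct summand, so its dual is spanned by the evaluations $g\mapsto g(w,x)$. By (c), it is enough to represent the functionals $g\mapsto g(w,\varphi_{u,L})$. We do so by induction on $u$, and by (b) we may assume that $L=\Des(u)$.

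Let $\sigma$ be the face of the chamber $w$ with color set $L$. The group $W_L$ acts freely on $W_Lu$. Set $f(w',zu)=(-1)^{\ell(z)}$ for $z\in W_L$ and chambers $w'$ containing $\sigma$, and let $f$ vanish elsewhere. For $s\in L$, both sides of \eqref{eq:cycle} are zero. For $s\notin L$, we have $f(w',\cdot)=f(w's,\cdot)$ for all $w'$. Thus $f\in\cZ$. A face that does not contain $\sigma$ lies in a chamber that does not contain $\sigma$, so
\[
B_\lambda(f,g)=\sum_{\tau\supseteq\sigma}\ \sum_{z\in W_L}(-1)^{|\tau|+\ell(z)}\,g(w_\tau,\varphi_{zu,\col\tau}).
\]
The term with $\tau=\sigma$ and $z=e$ is $\pm g(w,\varphi_{u,L})$. In every other term, $\varphi_{zu,\col\tau}$ lies in $\cF_{\prec u}$. This follows from (b) if $z=e$, and from repeated use of (a) if $z\ne e$. Those terms are representable by induction, and hence so is the remaining one.
\end{proof}

\subsection{Lattice paths}
We construct admissible orders by inserting one letter at a time into words, recording its positions by a lattice path. For positive integers $m$ and $p$, let $\cT$ be the set of integer sequences $0\le t_0\le\dots\le t_{p-1}\le m$, with the conventions $t_{-1}=0$ and $t_p=m$.

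Fix $T\in\cT$. Each $i\in\{1,\dots,m+p-1\}$ is uniquely of the form $j+q$ with $0\le j\le p$ and $T_{j-1}\le q\le T_j$. We say that $i$ lies in \emph{column} $j$ at \emph{level} $q$. For $L\subseteq\{1,\dots,m+p-1\}$, let $q_j$ be the lowest level of an element of $L$ in column $j$, or $\infty$ if there is none. For $K\subseteq\{1,\dots,p-1\}$, define a function on $\cT$ by
\[
\psi^K_{T,L}(t)=\prod_{j\in K}[t_{j-1}\le q_j\le t_j]\prod_{j\in\{0,\dots,p\}\setminus K}[t_j<q_j].
\]

\begin{lemma}\label{lem:paths}
For each fixed $K$, the functions $\psi^K_{T,L}$ span $\ZZ^\cT$.
\end{lemma}

\begin{proof}
Write $K^c=\{0,\dots,p-1\}\setminus K$. For $T\in\cT$, set
\[
\theta_T(t)=\prod_{j\in K}[t_{j-1}\le T_j\le t_j]\qquad\text{and}\qquad\epsilon_T(t)=\theta_T(t)\prod_{j\in K^c}[t_j=T_j].
\]
We have $\epsilon_T(T)=1$, and $\epsilon_T(t)=0$ unless $t\ge T$ coordinatewise. So the $\epsilon_T$ form a basis of $\ZZ^\cT$.

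For $j\in K^c$, let $b_j=T_{j'}$, where $j'$ is the least element of $K\cup\{p\}$ exceeding $j$. Then $\theta_T(t)=1$ implies $t_j\le b_j$. Define $T'\in\cT$ by $T'_j=T_j$ on $K$ and $T'_j=\min(T_j+1,b_j)$ on $K^c$. Let $L$ consist of the numbers $j+T'_j$ for which either $j\in K$, or $j\in K^c$ and $T_j<b_j$. Then
\[
\psi^K_{T',L}(t)=\theta_T(t)\prod_{j\in K^c}[t_j\le T_j]=\sum_U\epsilon_U(t),
\]
where $U$ runs over the elements of $\cT$ with $U\le T$ that agree with $T$ on $K$. The second equality holds because, when $\theta_T(t)=1$, the sequence agreeing with $T$ on $K$ and with $t$ on $K^c$ is weakly increasing. By induction on $T$, each $\epsilon_T$ lies in the span of the $\psi^K_{T',L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
We regard $O$ as the set of rearrangements of a word of length $n$ in the letters $a_1>\dots>a_{k+1}$, where $a_j=c_j+\dots+c_k$ and $a_{k+1}=0$. Up to a constant, $h_i$ is the sum of the first $i$ letters. The hypothesis on the weights implies that such sums are compared lexicographically: first by the number of occurrences of $a_1$, then by that of $a_2$, and so on. We show by induction on the number of distinct letters that every orbit with this property has an admissible order. The theorem then follows from Proposition~\ref{prop:criterion}.

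With only one letter, $O$ is a point, $\varphi_{u,\emptyset}=1$, and all other $\varphi_{u,L}$ vanish. Otherwise, suppose that $a_1$ occurs $m$ times, and let $p=n-m$. Identify $u\in O$ with the pair $(\bar u,T)$, where $\bar u$ is obtained by deleting $a_1$, and $T_j$ counts the occurrences of $a_1$ before the $(j+1)$-st letter of $\bar u$. Thus $O=\bar O\times\cT$, and $\bar O$ has an admissible order by induction. Order $O$ first by $\bar u$ and then lexicographically by $T$. We verify admissibility in three steps.

\smallskip
\emph{Step 1: condition (a).} Let $u=(\bar u,T)$ and $J=\Des(\bar u)$. Call a column $j<p$ \emph{marked} if $T_{j-1}<T_j$ or $j\in J$. The elements of $\Des(u)$ are the indices at level $T_j$ in the marked columns $j$. If $T_{j-1}<T_j$, the corresponding transposition fixes $\bar u$ and lowers $T_j$. Otherwise it replaces $\bar u$ by $s_j\bar u\prec\bar u$.

\smallskip
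\emph{Step 2: condition (c).} Let $z=(\bar z,t)$, and let $i$ lie in column $j$ at level $q$ with respect to $T$. The first $i$ letters of $u$ include $q$ copies of $a_1$. Those of $z$ include fewer exactly when $t_j<q$, and equally many exactly when $t_{j-1}\le q\le t_j$. Therefore
\[
[h_i(z)<h_i(u)]=[t_j<q]+[t_{j-1}\le q\le t_j]\,[h_j(\bar z)<h_j(\bar u)],
\]
where the last bracket is zero for $j\in\{0,p\}$. The right side is weakly increasing in $q$, so only the lowest element of $L$ in each column affects $\varphi_{u,L}$. Multiplying over the columns gives $\varphi_{u,L}=\sum_K\varphi_{\bar u,K}\otimes\psi^K_{T,L}$. By condition (b) for $\bar O$,
\begin{equation}\label{eq:leading}
\varphi_{u,L}\equiv\varphi_{\bar u,J}\otimes\psi^J_{T,L}\pmod{\cF_{\prec\bar u}\otimes\ZZ^\cT}.
\end{equation}
Lemma~\ref{lem:paths} and induction on $\bar u$ now show that the $\varphi_{(\bar u',T),L}$ with $\bar u'\preceq\bar u$ span $(\cF_{\prec\bar u}+\ZZ\varphi_{\bar u,J})\otimes\ZZ^\cT$. This gives (c). It also gives $\cF_{\prec\bar u}\otimes\ZZ^\cT\subseteq\cF_{\prec u}$.

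\smallskip
\emph{Step 3: condition (b).} Let $L\supsetneq\Des(u)$. By Step 1, we have $\varphi_{u,L\setminus i}\in\cF_{\prec u}$ for $i\in\Des(u)$. In view of \eqref{eq:leading}, it suffices to show that $\psi^J_{T,L}$ either vanishes or equals $\psi^J_{T,L\setminus i}$ for such an $i$.

If an element of $L$ lies below a descent $i$ in the same column, then removing $i$ changes no $q_j$. So assume that $q_j=T_j$ in every marked column. Then $L$ meets an unmarked column $j$, and $\psi^J_{T,L}$ has the factor $[t_j<q_j]$. This factor is identically zero if $j=p$ or $q_j=0$. Otherwise $q_j=T_{j-1}=T_j>0$, so there is a last marked column $j'<j$, and $T_{j'}=T_j$. Since $t_{j'}\le t_j$, the factor $[t_j<q_j]$ forces $t_{j'}<q_{j'}$. If $j'\in J$, this contradicts the factor of column $j'$, so $\psi^J_{T,L}=0$. If $j'\notin J$, it makes the factor of column $j'$ redundant, so the descent in that column can be removed from $L$.
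\end{proof}

\section{Imperfect polytope pairings}\label{sec:sharp}

We reduce Theorem~\ref{thm:sharp} to a few orbits by passing to faces. View $\Val_R(W)$ as a group of functions on $V$, so that $\deg_\lambda(f,g)=\chi(fg)$.

\begin{lemma}\label{lem:face}
Let $F$ be a face of $\conv(O)$. Multiplication by $\one_F$ preserves $\Val_R(W)$. For $J\subseteq S$, the polytope pairing of the $W_J$-orbit $W_J\lambda$ is an orthogonal direct summand of that of $O$.
\end{lemma}

\begin{proof}
The set $P_\lambda(\M)\cap F$ is empty or a face of $P_\lambda(\M)$, so its edges are parallel to roots. Hence multiplication by $\one_F$ is a self-adjoint idempotent on $\Val_R(W)$. For the face $F=\conv(W_J\lambda)$, its image is the valuative group of the orbit $W_J\lambda$.
\end{proof}

\subsection{Root polytopes}

\begin{proposition}\label{prop:rootA}
For $n\ge4$, the polytope pairing of the type $A$ orbit $O=\{\be_i-\be_j\mid i\ne j\in E\}$ is degenerate.
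\end{proposition}

\begin{proof}
Let $\Pi=\conv(O)$, with interior $\Pi^\circ$ in $V=\{x\in\RR^E\mid\sum x_i=0\}$. We have $\be_i-\be_j\le\be_p-\be_q$ exactly when $i\ge p$ and $j\le q$. The Schubert polytopes with $p>q$ are the proper faces of $\Pi$. Those with $p<q$ are the polytopes
\[
P_{C,D}=\Pi\cap K_{C,D},\qquad K_{C,D}=\{x\in V\mid x_i\le0\text{ for }i\in C,\ x_j\ge0\text{ for }j\in D\},
\]
where $(C,D)$ runs over the pairs of disjoint subsets of $E$ with $|C|+|D|\le n-2$. For $A\subseteq E$, set $\mu(A)=([1\in A]-[2\in A])([3\in A]-[4\in A])$, and define
\[
c(C,D)=(-1)^{|D|}\mu(C)+(-1)^{n+|C|}\mu(D),\qquad f=\one_{\Pi^\circ}\sum_{(C,D)}c(C,D)\,\one_{P_{C,D}}.
\]
A proper face of $\Pi$ meets $K_{C,D}$ in a possibly empty face of $\Pi$. So $f$ lies in the valuative group, and $c(C,D)$ is its coefficient on $P_{C,D}$ in the Schubert basis. As $c(\{1,3\},\emptyset)=1$, we have $f\ne0$. Since $f$ pairs to zero with the proper faces of $\Pi$, it remains to pair it with $P_{C,D}$.

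For a closed polyhedral cone $K$, the value of $\chi$ on $K\cap\Pi^\circ$ is $(-1)^{\dim K}$ if $K$ is a linear subspace and $0$ otherwise. The cone $K_{C,D}\cap K_{C',D'}$ is a subspace in exactly three mutually exclusive cases. It has dimension $n-1-|C|-|D|$ if $(C',D')=(D,C)$, and it is zero if $C\cup C'=E$ or $D\cup D'=E$. We claim that, for all $A\subseteq E$,
\begin{equation}\label{eq:sum}
\sum_{(C',D')\colon A\cup C'=E}c(C',D')=(-1)^{|A|}\mu(A).
\end{equation}
Granting this and using $c(D,C)=(-1)^nc(C,D)$, we obtain
\[
\deg_\lambda(f,\one_{P_{C,D}})=(-1)^{n-1-|C|-|D|}c(D,C)+(-1)^{|C|}\mu(C)+(-1)^{n+|D|}\mu(D)=0.
\]

To prove \eqref{eq:sum}, put $G=E\setminus C'$ and note that $\mu(G)=\mu(C')$. We must sum $(-1)^{|D'|}\mu(G)+(-1)^{|G|}\mu(D')$ over $D'\subseteq G\subseteq A$ with $|G\setminus D'|\ge2$. Without the last restriction, the sum is $(-1)^{|A|}\mu(A)$. The terms with $|G\setminus D'|\le1$ add up to
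\[
(2-|A|)\sum_{G\subseteq A}(-1)^{|G|}\mu(G).
\]
This is zero for $|A|=2$. It is zero for $|A|\ge3$ because $\mu$ has degree two, and for $|A|\le1$ because $\mu$ vanishes on sets with at most one element.
\end{proof}

\begin{proposition}\label{prop:rootBD}
In types $B_n$ and $D_n$ with $n\ge4$, the polytope pairing of the orbit $O=\{\pm\be_i\pm\be_j\mid i\ne j\}$ has even determinant.
\end{proposition}

\begin{proof}
We use a standard fixed-point argument. Let $G\subseteq W$ be the $2$-group generated by the transposition $(1\,2)$ and the even sign changes of the last $n-2$ coordinates. It permutes the Schubert basis and preserves the Gram matrix $Q$. Suppose that $Q$ has an inverse $Q'$ modulo $2$, which is then also $G$-invariant. For $G$-fixed $\Omega$ and $\Omega''$, the terms of $\sum_{\Omega'}Q(\Omega,\Omega')Q'(\Omega',\Omega'')$ are constant along $G$-orbits, so only the fixed $\Omega'$ contribute modulo $2$. Hence the submatrix of $Q$ on the fixed Schubert matroids is invertible modulo $2$.

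The fixed space of $G$ is the line spanned by $\be_1+\be_2$. By averaging, two $G$-invariant polytopes meet exactly when their projections to this line meet. The distinct Schubert matroids $\Omega_{\be_1-\be_2}$ and $\Omega_{\be_3+\be_4}$ are fixed by Lemma~\ref{lem:schubert}, and both of their polytopes project to the segment $-2\le x_1+x_2\le0$. So the submatrix has two equal rows, a contradiction.
\end{proof}

\subsection{Local relations}
Suppose that $s\in S$ is such that the elements of $S\setminus s$ commute. For $u\in O$ with $s\in\Des(u)$, define a function on $O$ by
\[
\kappa_u(z)=[h_s(su)\le h_s(z)<h_s(u)]\prod_{t\ne s}(-1)^{[h_t(z)<h_t(u)]}.
\]

\begin{lemma}\label{lem:local}
If the functions $\kappa_u$ are linearly dependent, then $\deg_\lambda$ is degenerate.
\end{lemma}

\begin{proof}
Set $f_u(w,x)=[w\in W_{S\setminus s}]\,([x=u]-[x=su])$. These are linearly independent elements of $\cZ$. Only faces containing the vertex $\omega_s$ contribute to $B_\lambda(f_u,g)$, and such a face with color set $L$ lies in $2^{|S\setminus L|}$ chambers. Averaging over these chambers gives
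\begin{align*}
B_\lambda(f_u,g)&=\sum_{w\in W_{S\setminus s}}\sum_{L\ni s}(-1)^{|L|}2^{-|S\setminus L|}\,g(w,\varphi_{u,L}-\varphi_{su,L})\\
&=-2^{1-|S|}\sum_{w\in W_{S\setminus s}}g(w,\kappa_u).
\end{align*}
A linear relation among the $\kappa_u$ thus gives a nonzero element of the kernel of $B_\lambda$.
\end{proof}

\begin{example}\label{eg:A3}
Let $O$ be the set of permutations of $3210$, take $h_i$ to be the sum of the first $i$ letters, and let $s=s_2$. The functions $\kappa_{3102}$ and $\kappa_{1320}$ are supported on the words with $h_2=3$, for which $(h_1,h_3)$ lies in $\{0,3\}\times\{4,5\}$ or $\{1,2\}\times\{3,6\}$. Their signs come from comparing $(h_1,h_3)$ with $(3,4)$ and with $(1,6)$, respectively. In every case the outcomes differ in exactly one coordinate, so $\kappa_{3102}+\kappa_{1320}=0$.
\end{example}

\begin{example}\label{eg:D4}
In type $D_4$, let $\lambda=(a,b,0,0)$ with $a>b>0$, and let $s=s_2$. Up to positive scalars, the heights are $h_1=z_1$, $h_2=z_1+z_2$, and $h_3,h_4=z_1+z_2+z_3\mp z_4$. The nonnegative values of $h_2$ are $0,a-b,b,a,a+b$.

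Let $u_\pm=(0,b,0,\pm a)$, so that $(h_3,h_4)(u_\pm)=(b\mp a,b\pm a)$ and $\kappa_{u_\pm}$ is supported on $0\le h_2<b$. If $h_2(z)=0$, then one of $h_3(z),h_4(z)$ is $\pm(a+b)$ and the other is $\pm(a-b)$. The first compares in the same way with $b-a$ and with $b+a$, and the second does not. So $\kappa_{u_+}+\kappa_{u_-}$ vanishes where $h_2=0$, and it is identically zero if $a\ge2b$.

Suppose that $a<2b$, and let $u'=(a,0,-b,0)$ and $u''=(0,a,b,0)$. Then $\kappa_{u'}$ is supported on $h_2\in\{a-b,b\}$, and $\kappa_{u''}$ on $h_2=b$. If $h_2(z)=a-b$, then $z$ is $(a,-b,0,0)$ or $(-b,a,0,0)$, and $\kappa_{u'}(z)=\operatorname{sgn}z_1=-\kappa_{u_\pm}(z)$. If $h_2(z)=b$, then $z_1\in\{0,b\}$ and $h_3(z),h_4(z)\in\{b-a,b+a\}$, so $\kappa_{u'}(z)=-\kappa_{u''}(z)$. Hence $\kappa_{u_+}+\kappa_{u_-}+2\kappa_{u'}+2\kappa_{u''}=0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The cases asserted to be perfect in (1) and (2) are minuscule or appear in Example~\ref{eg:chain}, so Theorems~\ref{thm:perfect} and \ref{thm:chain} apply. For the others we use Lemma~\ref{lem:face}.

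In (1), if $r_{j+1}-r_j\ge2$ for some $j$, then $J=\{s_i\mid r_j\le i\le r_{j+1}\}$ gives a translate of an orbit in Proposition~\ref{prop:rootA}. Otherwise the ranks are consecutive and $k\ge3$. Then $J=\{s_{r_1},s_{r_2},s_{r_3}\}$ gives a translate of the orbit in Example~\ref{eg:A3}, and Lemma~\ref{lem:local} applies. In (2), for $2\le k\le n-2$, the set $J=\{s_{k-1},\dots,s_n\}$ gives a translate of an orbit in Proposition~\ref{prop:rootBD}. Statement (3) follows from Example~\ref{eg:D4} and Lemma~\ref{lem:local}.
\end{proof}

\begin{thebibliography}{EFLS24}

\bibitem[Bar02]{Bar} A.~Barvinok, \emph{A course in convexity}, Graduate Studies in Mathematics 54, American Mathematical Society, 2002.

\bibitem[BB05]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BGW03]{BGW} A.~V. Borovik, I.~M. Gelfand, and N.~White, \emph{Coxeter matroids}, Progress in Mathematics 216, Birkh\"auser, 2003.

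\bibitem[BW05]{BW} A.~Bj\"orner and V.~Welker, \emph{Segre and Rees products of posets, with ring-theoretic applications}, J. Pure Appl. Algebra 198 (2005).

\bibitem[CDM21]{CDM} F.~Caselli, M.~D'Adderio, and M.~Marietti, \emph{Weak generalized lifting property, Bruhat intervals and Coxeter matroids}, Int. Math. Res. Not. (2021). arXiv:1904.10208.

\bibitem[DF10]{DF} H.~Derksen and A.~Fink, \emph{Valuative invariants for polymatroids}, Adv. Math. 225 (2010), 1840--1892.

\bibitem[Edm70]{Edm} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem[EFLS24]{EFLS} C.~Eur, A.~Fink, M.~Larson, and H.~Spink, \emph{Signed permutohedra, delta-matroids, and beyond}, Proc. Lond. Math. Soc. 128 (2024). arXiv:2209.06752.

\bibitem[EHL23]{EHL} C.~Eur, J.~Huh, and M.~Larson, \emph{Stellahedral geometry of matroids}, Forum Math. Pi 11 (2023), e24.

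\bibitem[EL24]{EL} C.~Eur and M.~Larson, \emph{Intersection theory of polymatroids}, Int. Math. Res. Not. (2024). arXiv:2301.00831.

\bibitem[ESS21]{ESS} C.~Eur, M.~Sanchez, and M.~Supina, \emph{The universal valuation of Coxeter matroids}, Bull. Lond. Math. Soc. 53 (2021). arXiv:2008.01121.

\bibitem[Ful93]{Ful} W.~Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies 131, Princeton University Press, 1993.

\bibitem[HT09]{HT} F.~Hivert and N.~M. Thi\'ery, \emph{The Hecke group algebra of a Coxeter group and its representation theory}, J. Algebra 321 (2009).

\bibitem[Hum72]{Hum} J.~E. Humphreys, \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem[San23]{San} M.~Sanchez, \emph{Derived categories of permutahedral and stellahedral varieties}, arXiv:2311.04203, 2023.

\end{thebibliography}

\end{document}
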